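\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\Olog}{\Omega^1(\log E)}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The Casson Invariant Conjecture via logarithmic forms]
{The Casson Invariant Conjecture for splice type singularities
via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of N\'emethi and Okuma: if a surface
singularity of splice type has an integral homology sphere link, then the
signature of its Milnor fiber is eight times the Casson invariant of the
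link. The Jacobian matrix of the equations presents the logarithmic
cotangent bundle of the resolution by sums of line bundles, and
Hirzebruch's signature theorem turns this presentation into the desired
identity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In 1990 Neumann and Wahl proposed a relation between the link
of a singularity and its smoothing.

\medskip
\noindent{\bf Casson Invariant Conjecture.} \cite{NW1} {\em If the link
$\Sigma$ of an isolated complete intersection surface singularity is an
integral homology sphere, then its Casson invariant and the signature of
the Milnor fiber $F$ satisfy $\lambda(\Sigma)=\sigma(F)/8$.}
\medskip

The case of Brieskorn hypersurfaces is due to Fintushel and Stern
\cite{FS}, and that of Brieskorn complete intersections was settled in
\cite{NW1,FMS}. Later Neumann and Wahl constructed the much larger class
of {\em splice type singularities} \cite{NW2,NW3}, and they treated those
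whose nodes lie on one path. The whole class was covered by N\'emethi and
Okuma \cite{NO1}. Our purpose is to give a simpler proof of their result.

\medskip
\noindent{\bf Theorem.} {\em Every splice type singularity whose link is
an integral homology sphere satisfies $\lambda(\Sigma)=\sigma(F)/8$.}
\medskip

The proof in \cite{NO1} trades the signature for the geometric genus
$p_g$ and proceeds by induction on the number of nodes. It needs the
graded ring of a divisorial filtration, a vanishing theorem, a recursion
for $p_g$ modelled on \cite{O}, and a comparison of periodic constants of
Hilbert series under splicing. The extensions to rational homology
spheres in \cite{NO2,BN} rest on the same recursion. A different route is
through the stronger Milnor Fiber Conjecture, for which Cueto,
Popescu-Pampu and Stepanov have outlined a proof by tropical and
logarithmic geometry \cite{CPS2}.

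Here we compute $\sigma(F)$ directly, with no induction and without
$p_g$. We show that the conormal sequence of the singularity extends over
the exceptional divisor to an exact sequence of vector bundles. Its first
Pontryagin classes give a formula for $-3\sigma(F)$ which is, term by
term, the standard plumbing formula for $-24\lambda(\Sigma)$. Apart from
textbook facts we quote two results, both older than \cite{NO1}. One is
the theorem of Neumann and Wahl which identifies the singularity defined
by splice equations (\ref{t:NW}). The other is the plumbing formula
(\ref{t:casson}), which is purely topological; we also show in
(\ref{r:casson}) how it follows from the facts about $\lambda$ used in
\cite{NO1}.

Comparing the characteristic numbers of a resolution and of a Milnor fiber
is a classical idea, see Durfee \cite{Du} and Seade \cite{Se}. The new
ingredient, to our knowledge, is the exact sequence (\ref{t:exact}). It is
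related to the Newton non-degeneracy of splice equations proved in
\cite{CPS1}, which we do not use.

Section 2 recalls the definitions, section 3 establishes the exact
sequence, and section 4 contains the topological part of the argument.

\section{Splice type singularities (review)}

\subsection{Notations}\label{ss:not}
Let $\Gamma$ be the minimal good resolution graph of an integral homology
sphere link $\Sigma$. It is a tree of rational curves $E_v$ ($v\in\cV$)
whose intersection matrix $I(\Gamma)$ is negative definite and unimodular.
Put $E=\sum_vE_v$, and let $\delta_v$ be the valency of $v$. Let $\cE$ be
the set of {\em ends} ($\delta_v=1$) and $\cN$ the set of {\em nodes}
($\delta_v\ge3$). We assume $\cN\neq\emptyset$, since otherwise the germ
is smooth and $\lambda=\sigma=0$. With $n=\#\cE$ one has
$\sum_{v\in\cN}(\delta_v-2)=n-2$. The components of $\Gamma-v$ are the
{\em branches} of $v$.

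For any connected negative definite graph $C$, all entries of
$-I(C)^{-1}$ are positive. Write $(m_{vw})=-I(\Gamma)^{-1}$ and
$E_v^*=\sum_wm_{vw}E_w$. These cycles are integral, and
\[
E_v^*\cdot E_v=-1,\qquad E_v^*\cdot E_u=0\ \ (u\ne v),\qquad
(E_v^*)^2=-m_{vv}.
\]

\subsection{The equations}\label{ss:eq}
Take one variable $z_w$ for each end $w$. The {\em $v$-degree} of
$\prod_wz_w^{k_w}$ is $\sum_wk_wm_{vw}$. Suppose that for each node $v$
and each branch $C$ of $v$ there is a monomial $M_{vC}$ of $v$-degree
$m_{vv}$ in the variables $z_w$, $w\in C$. Consider convergent series
\[
f_{vj}=\sum_Cc_{vjC}M_{vC}+(\text{terms of $v$-degree}>m_{vv}),
\qquad v\in\cN,\quad 1\le j\le\delta_v-2,
\]
where for each $v$ the maximal minors of the matrix $(c_{vjC})_{j,C}$ are
all nonzero. The zero set $(X,o)$ of
$f=(f_{vj})\colon(\C^n,o)\to(\C^{n-2},0)$ is said to be of
{\em splice type}.

\subsection{Theorem}\label{t:NW} \cite[Theorem 7.2]{NW2}
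{\em The equations $f=0$ define an isolated complete intersection surface
singularity, which has a good resolution $\tX\to X$ with dual graph
$\Gamma$. For each end $w$ one has on $\tX$
\[
\di(z_w)=E_w^*+H_w,
\]
where $H_w$ is a smooth curve which meets $E_w$ transversally at one
point and meets no other $E_v$.}

\medskip
This is the case of trivial discriminant group of the cited theorem. The
exceptional part of $\di(z_w)$ is forced by $\di(z_w)\cdot E_v=0$. The
only other property of the equations we need is that
{\em every monomial of $f_{vj}$ has $v$-degree at least $m_{vv}$}.

\section{Logarithmic forms and the conormal sequence}

We work on $\tX$ and write $\cO=\cO_{\tX}$, $\Omega^1=\Omega^1_{\tX}$.
Recall that $\Olog$ is the rank two bundle with local basis $dx/x,\,dy$
where $E=\{x=0\}$, and $dx/x,\,dy/y$ where $E=\{xy=0\}$. Let $P_v$ be the
set of the $\delta_v$ double points of $E$ on $E_v$. The residue along
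$E_v$ gives an exact sequence
\begin{equation}\label{eq:res}
0\to\Omega^1_{E_v}(\log P_v)\to\Olog|_{E_v}\to\cO_{E_v}\to0 .
\end{equation}
In particular $\Olog$ has degree $\delta_v-2$ on $E_v$.

We begin with a well-known property of the cycles $E_v^*$ (compare
\cite[\S3]{NO1}).

\subsection{Lemma}\label{l:pos}
{\em For $v,w\in\cV$ the rational cycle
$D_{vw}:=E_w^*/m_{vw}-E_v^*/m_{vv}$ is effective. If $w\ne v$, its support
is the branch of $v$ containing $w$; if $w=v$, it is zero.}

\begin{proof}
The coefficient of $E_v$ in $D_{vw}$ is $0$. So if $D$ is the part of
$D_{vw}$ on a branch $C$ of $v$, and $u\in C$, then
$D\cdot E_u=D_{vw}\cdot E_u$. This number is negative for $u=w$ and zero
otherwise. Now use the positivity of the entries of $-I(C)^{-1}$.
\end{proof}

\subsection{}\label{ss:conormal}
The differentials $df_{vj}$ are independent along
$X\setminus\{o\}=\tX\setminus E$. Hence on this set we have the exact
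conormal sequence
\begin{equation}\label{eq:conormal}
0\to\cO^{n-2}\xrightarrow{\ \alpha\ }\cO^n\xrightarrow{\ \beta\ }
\Omega^1\to0,
\end{equation}
where $\alpha$ has entries $\partial f_{vj}/\partial z_w$ and
$\beta((g_w)_w)=\sum_wg_w\,dz_w$. For a cycle $D$ we regard $\cO(D)$ as a
sheaf of meromorphic functions, so that $\cO(D)=\cO$ off $E$.

\subsection{Theorem}\label{t:exact}
{\em The sequence \eqref{eq:conormal} extends to an exact sequence of
vector bundles on $\tX$:}
\begin{equation}\label{eq:main}
0\to\bigoplus_{v\in\cN}\cO(E_v^*)^{\oplus(\delta_v-2)}
\xrightarrow{\ \alpha\ }\bigoplus_{w\in\cE}\cO(E_w^*)
\xrightarrow{\ \beta\ }\Olog\to0 .
\end{equation}

\begin{proof}
Call the first two bundles $\cA$ and $\cB$.

\smallskip
(1) {\em The maps extend.} Locally write $z_w=\epsilon h$, where
$\epsilon$ is a monomial equation of $E_w^*$ and $h$ is holomorphic. Then
$\beta$ sends the generator $1/\epsilon$ of $\cO(E_w^*)$ to the
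logarithmic form $dh+h\,d\epsilon/\epsilon$.

If $\prod_wz_w^{k_w}$ occurs in $f_{vj}$, then by (\ref{l:pos}) its
divisor is at least
\[
\sum_wk_wE_w^*\ \ge\ \frac{\sum_wk_wm_{vw}}{m_{vv}}\,E_v^*\ \ge\ E_v^*.
\]
The series $z_w\,\partial f_{vj}/\partial z_w$ involves only monomials of
$f_{vj}$, so it is a section of $\cO(-E_v^*)$. The exceptional part of
$\di(z_w)$ is exactly $E_w^*$. Hence multiplication by the holomorphic
function $\partial f_{vj}/\partial z_w$ maps $\cO(E_v^*)$ to
$\cO(E_w^*)$. Thus $\alpha$ extends too, and $\beta\alpha=0$ by
continuity.

\smallskip
(2) {\em $\beta$ is onto at every point $p\in E$.} Suppose first that
$p\in H_w$ for some end $w$, and let $w'$ be another end. In suitable
coordinates at $p$ we have $E=\{x=0\}$, $z_w=x^ay$ and $z_{w'}=x^bh$, with
$b>0$ and $h$ a unit. The image of $\beta$ contains
\[
x^{-a}dz_w=dy+ay\,\frac{dx}{x}\qquad\text{and}\qquad
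\frac{dz_{w'}}{z_{w'}}=b\,\frac{dx}{x}+\frac{dh}{h},
\]
and these are a basis of $\Olog$ at $p$.

Suppose next that $p\in E_v$ lies on no $H_w$. Then near $p$ the image of
$\beta$ contains all the forms $dz_w/z_w$. Choose ends $w\ne w'$ such that
the path joining them contains every component of $E$ through $p$. In the
chain of curves $H_w,E_w,\dots,E_{w'},H_{w'}$, let $q$ and $q'$ be the
points where $E_v$ meets the preceding and the following curve. Note that
$p\in\{q,q'\}$ if and only if $p\in P_v$. The meromorphic function
$\varphi=z_w^{m_{vw'}}/z_{w'}^{m_{vw}}$ has divisor
\[
m_{vw}m_{vw'}(D_{vw}-D_{vw'})+m_{vw'}H_w-m_{vw}H_{w'} .
\]
By (\ref{l:pos}), it restricts to a rational function on
$E_v\cong\mathbb P^1$ whose only zero is $q$ and whose only pole is $q'$.
So $\varphi|_{E_v}=t^k$, with $k>0$, for a coordinate $t$ with $t(q)=0$
and $t(q')=\infty$.

Now use \eqref{eq:res}. The form $d\varphi/\varphi$ lies in the image of
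$\beta$ near $p$ and has residue $0$ along $E_v$. It restricts to
$k\,dt/t$, which has no zeros and has simple poles exactly at $q,q'$, and
therefore generates $\Omega^1_{E_v}(\log P_v)$ at $p$. The form $dz_w/z_w$
has residue $m_{vw}\neq0$ along $E_v$. Hence these two forms are a basis
of $\Olog$ at $p$.

\smallskip
(3) {\em $\alpha\colon\cA\to\Ker\beta$ is an isomorphism.} By step (2)
this is a map between vector bundles of rank $n-2$, and it is invertible
off $E$. So the divisor $Z$ of its determinant is supported on $E$. For
every $u\in\cV$, taking degrees on $E_u$, we get
\[
Z\cdot E_u=\deg\cB-\deg\cA-\deg\Olog
=\sum_{v\in\cV}(2-\delta_v)\,E_v^*\cdot E_u-(\delta_u-2)=0 .
\]
Since $I(\Gamma)$ is nondegenerate, $Z=0$.
\end{proof}

\subsection{Passing to $\Omega^1$}
The residue map $\Olog\to\bigoplus_v\cO_{E_v}$ is onto, with kernel
$\Omega^1$. Let $\cP\subset\Olog\oplus\cO^{\cV}$ be the sheaf of pairs
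$(\omega,(g_v)_v)$ such that $\res_{E_v}\omega=g_v|_{E_v}$ for all $v$.
The two projections give exact sequences
\begin{equation}\label{eq:P}
\begin{gathered}
0\to\Omega^1\to\cP\to\cO^{\cV}\to0,\\
0\to\bigoplus_{v\in\cV}\cO(-E_v)\to\cP\to\Olog\to0 .
\end{gathered}
\end{equation}
The first shows that $\cP$ is a vector bundle. Off $E$ these are the two
split sequences of the direct sum $\cP=\Omega^1\oplus\cO^{\cV}$.

\section{The signature and the proof of the main theorem}

Both sides of the conjecture will be expressed by the integer
\[
\Lambda(\Gamma):=\sum_{v\in\cV}\bigl(E_v^2+3+(\delta_v-2)\,m_{vv}\bigr).
\]

\subsection{Proposition}\label{p:sign}
{\em The Milnor fiber of $(X,o)$ satisfies $-3\sigma(F)=\Lambda(\Gamma)$.}

\begin{proof}
Fix a closed Milnor ball $B$. Take $X=f^{-1}(0)\cap B$ and
$F=f^{-1}(c)\cap B$, where $c$ is a small regular value of $f$. The
cylinder $S=f^{-1}([0,1]\cdot c)\cap\partial B\cong\Sigma\times[0,1]$
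joins $\partial\tX$ to $\partial F$. Thus
\[
W=\tX\cup S\cup(-F)
\]
is a closed oriented $4$-manifold, and by additivity of the signature
$\sigma(W)=-\#\cV-\sigma(F)$. For a vector bundle $V$ on $W$, write
$p_1(V)$ for its first Pontryagin class evaluated on $[W]$. This number is
additive in exact sequences.

The map $f$ is a submersion at every point of $W\setminus E\subset B$. So
the conormal sequence \eqref{eq:conormal} is defined and exact on all of
$W\setminus E$, if $\Omega^1$ is read as the cotangent bundle of the
fibers of $f$. The same is true of the two split sequences of
$\Omega^1\oplus\cO^{\cV}$. Therefore \eqref{eq:main} and \eqref{eq:P}
extend to exact sequences of topological complex vector bundles on $W$. We
keep the same names for the extended bundles.

For a cycle $D$, the meromorphic section $1$ of $\cO(D)$ has divisor $D$
and trivializes the bundle over $W\setminus E$. So $c_1(\cO(D))$ is
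Poincar\'e dual to $D$, and $p_1(\cO(D))=D^2$. Now \eqref{eq:P} and
\eqref{eq:main} give
\begin{equation}\label{eq:p1}
p_1(\Omega^1)=\sum_{v\in\cV}E_v^2+p_1(\Olog)
=\sum_{v\in\cV}E_v^2+\sum_{v\in\cV}(2-\delta_v)(E_v^*)^2 .
\end{equation}

It remains to compare $\Omega^1$ with $TW$. Identify cotangent and tangent
bundles, as real bundles, by a metric. Then both $\Omega^1$ and $TW$ are
obtained by gluing $T\tX$ to $TF$ along $\Sigma$, where each of these is
$T\Sigma\oplus\R$, with $\R$ the outer normal. The gluing map is
$\mathrm{id}\oplus1$ for $\Omega^1$ and $\mathrm{id}\oplus(-1)$ for $TW$.
Add a real line bundle, glued by $1$ in the first case and by $-1$ in the
second. It is trivial in both cases, because $\Sigma$ separates $W$. The
gluing maps become $\mathrm{id}\oplus(\pm\mathrm{id}_{\R^2})$, and these
are homotopic by a rotation. Hence $\Omega^1\oplus\R\cong TW\oplus\R$.

By Hirzebruch's signature theorem,
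\[
p_1(\Omega^1)=p_1(TW)=3\sigma(W)=-3\,\#\cV-3\sigma(F).
\]
Compare this with \eqref{eq:p1}, and recall that $(E_v^*)^2=-m_{vv}$.
\end{proof}

The Casson invariant of a plumbed manifold is given by the following
formula of Ratiu. The normalization is the usual one, in which the link of
$x^2+y^3+z^5=0$ has $\lambda=-1$.

\subsection{Theorem}\label{t:casson} (\cite{Ra}; see \cite[5.3]{NN}.)
{\em If $\Sigma$ is plumbed according to a negative definite unimodular
tree $\Gamma$, then $-24\lambda(\Sigma)=\Lambda(\Gamma)$.}

\subsection{Proof of the main theorem}
By (\ref{p:sign}) and (\ref{t:casson}),
\[
3\sigma(F)=-\Lambda(\Gamma)=24\lambda(\Sigma),
\]
that is, $\lambda(\Sigma)=\sigma(F)/8$. \qed

\subsection{Remark}\label{r:casson}
The proof is now complete. For comparison with \cite{NO1}, we deduce
(\ref{t:casson}) from the two facts about $\lambda$ used there: the
conjecture holds for Brieskorn complete intersections \cite{NW1}, and
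$\lambda$ is additive under splicing \cite{BoNi}.

First, $\Lambda$ is invariant under blowing up. Indeed, the old numbers
$m_{vv}$ do not change. Blowing up a double point lowers two terms of
$\Lambda$ by $1$ and creates a term $2$. Blowing up a smooth point of $E$
on $E_v$ raises the term of $v$ by $m_{vv}-1$ and creates a term
$2-(m_{vv}+1)$. A graph with at most one node blows down either to a
single $(-1)$-vertex, where $\Lambda=\lambda=0$, or to the graph of a
Brieskorn complete intersection, where (\ref{t:casson}) follows from
(\ref{p:sign}) and \cite{NW1}.

If $\Gamma$ has more nodes, delete an edge $v_1v_2$ which separates two of
them. This leaves two trees $T_i$ with roots $v_i$. Put
$a_i=\det(-I(T_i))$ and $b_i=\det(-I(T_i-v_i))$, so that
$a_1a_2-b_1b_2=1$. Let $C_i$ be the chain given by the negative continued
fraction of $a_i/b_i$, rooted at its first vertex; it has the same two
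determinants. Denote by juxtaposition the graph obtained by joining two
roots with an edge, so that $\Gamma=T_1T_2$.

Eliminating $T_i$ or $C_i$ from such an intersection matrix has the same
effect: it adds $b_i/a_i$ to the weight of the opposite root. Hence
$T_1C_2$, $C_1T_2$ and $C_1C_2$ are negative definite and unimodular, and
the numbers $m_{vv}$ in one half do not change when the other half is
replaced. Comparing terms,
\[
\Lambda(T_1T_2)+\Lambda(C_1C_2)=\Lambda(T_1C_2)+\Lambda(C_1T_2).
\]
Here $\Lambda(C_1C_2)=0$, since this graph has no node. Finally, $\Sigma$
is the splice of the manifolds plumbed from $T_1C_2$ and $C_1T_2$
\cite[\S22]{EN}. These graphs have fewer nodes than $\Gamma$, so
(\ref{t:casson}) follows by induction.

\end{document}
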